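\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newcommand{\CC}{\Lambda}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Om}{\Omega_{\max}}

\begin{document}

\begin{center}
{\LARGE \textbf{Thermodynamics of running vacuum models\\[2mm] with general initial conditions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\begin{abstract}
The radiation entropy generated by a running vacuum is studied for a general increasing law $\CC(H)$, for any initial temperature, and without assuming homogeneity or isotropy. Earlier calculations follow a single flat solution and fix its normalization by matching to the observed entropy $S_0\sim10^{88}$. We first show that each $\CC(H)$ has a unique local extension that allows temperature gradients, provided that the decay transfers no momentum and that its rate depends only on the local state. We then derive an explicit lower bound, independent of the initial temperature, on the factor by which the entropy grows along any expanding flow line with bounded density parameter. As the initial vacuum energy approaches its de Sitter value $3H_I^2$, the worst-case factor diverges if and only if $\int^{H_I}(3H^2-\CC)^{-3/4}dH=\infty$. None of the usual $H^{n+2}$ models meets this condition, but the law $\CC=6H^4/H_I^2-3H^6/H_I^4$ does. For this law, an initial vacuum energy at most $0.2\%$ below the de Sitter value multiplies the entropy by more than $10^{95}$ in every expanding universe of Bianchi types I--VIII, whatever its initial temperature, shear and curvature. A similar bound holds for closed universes whose initial radius exceeds a few de Sitter lengths.
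\end{abstract}

\newpage

\section{Introduction}

The radiation inside our Hubble radius carries an entropy $S_0\sim10^{88}$. It has long been understood that this region can descend from a small causally connected patch if some early process multiplied the entropy by a comparable factor \cite{Guth}. A vacuum that decays continuously into radiation is a natural candidate \cite{Lima96,GMN,BR}. In the running vacuum models the cosmological term is a function $\CC(H)$ of the Hubble rate, and a term proportional to $H^{n+2}$ carries the Universe from an unstable de Sitter stage into the radiation era \cite{LBS13,Perico}.

The thermal history of these models was worked out by Lima, Basilakos and Sol\`a, first for $n=2$ \cite{LBS15} and then for all $n>0$ \cite{LBS16}. They found that the comoving entropy rises from zero and saturates, and they concluded that the value $S_0$ is reproduced for every $n$ and independently of the initial conditions. The generalized second law was examined in \cite{MP13,SY20}. More recently the $H^4$ term has been obtained from quantum field theory in curved spacetime, and the entropy calculation has been repeated in that setting \cite{SMG25,SGM26}; see \cite{Sola26} for a review. A scalar field description of the $H^4$ model was given in \cite{ASL}.

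These calculations leave the role of the initial conditions open, for two reasons. First, they follow a spatially flat Friedmann-Lema\^\i tre-Robertson-Walker (FLRW) solution on which the radiation density is tied to the vacuum density, so that the initial temperature, shear and curvature cannot be varied at a given vacuum energy. Second, the comoving entropy of a flat universe depends on the normalization of the scale factor. Its equality with $S_0$ is therefore a matching condition, as it is called in \cite{Sola26}. The quantity that is free of this ambiguity is the \emph{gain} $\G=S_f/S_i$, the ratio of the final to the initial entropy of a fluid element.

In this work we bound the gain for a general law $\CC(H)$, in spacetimes with no symmetry. There are three main results.
\begin{enumerate}
\item Along any expanding flow line with bounded density parameter, the gain obeys the lower bound (\ref{main}), in which the initial temperature does not appear.
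\item The worst-case gain becomes arbitrarily large near the de Sitter point if and only if the integral (\ref{criterion}) diverges. For a polynomial law this means that the de Sitter point is a multiple root of $3H^2-\CC(H)$, and our bound then has the exact leading exponent when the density parameter does not exceed one. In the $H^{n+2}$ models the root is simple.
\item For the $H^4$--$H^6$ law (\ref{H46}), a single de Sitter volume produces more entropy than $S_0$, for all initial temperatures and with no matching. The hypotheses and numbers are in Eqs.~(\ref{num1}) and (\ref{num2}).
\end{enumerate}

Several ingredients come from earlier work. The covariant treatment of an interacting vacuum, and its relation to non-canonical scalar fields, are taken from Wands, De-Santiago and Wang \cite{WDW} and from Almeida, Santos and Lima \cite{ASL}. We use the Hamiltonian constraint as in the no-hair theorem of Wald \cite{Wald} and its extensions \cite{JSS,MSJ}. Our criterion is a thermodynamic counterpart of the known contrast between hilltop and plateau inflaton potentials; see \cite{FGUW,EKLS} for studies of initial conditions in scalar field inflation. To our knowledge, neither the entropy bounds nor the criterion have been given before.

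The plan is as follows. Section 2 defines the class of models. Section 3 derives the local decay law and the equations along a flow line. Section 4 treats the temperature and section 5 the entropy. Section 6 contains the conclusions, and the appendix deals with homogeneous universes.

\section{General class of running vacuum laws}

We use units with $8\pi G=\hbar=c=k_B=1$, so that $\CC$ is also the vacuum energy density, and the signature $(-+++)$. As in \cite{Lima96,LBS16}, the radiation is a perfect fluid obeying the equilibrium relations
\begin{equation}\label{eos}
\rho=3p=\frac{\pi^2g}{30}\,T^4,\qquad s=\frac{4\rho}{3T},
\end{equation}
with a constant number $g$ of degrees of freedom. Thus $d\rho=T\,ds$, $dp=s\,dT$ and $s\propto\rho^{3/4}$.

Let $\CC(H)$ be a $C^2$ function on $(0,H_I]$, and put $\rho_*(H)=3H^2-\CC(H)$. We require only that
\begin{equation}\label{class}
\CC>0,\quad \CC'>0,\quad \rho_*>0\quad\text{for }0<H<H_I,\qquad \rho_*(H_I)=0 .
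\end{equation}
The primeval de Sitter state has $\CC_I=3H_I^2$. We write $T_*(H)$ and $s_*(H)$ for the temperature and entropy density of radiation with energy density $\rho_*(H)$, and define
\begin{equation}\label{xgamma}
x(H)=\frac{\rho_*}{3H^2},\qquad \gamma(H)=\frac{\CC'}{6H}.
\end{equation}

The models of \cite{LBS16} are
\begin{equation}\label{power}
\CC(H)=c_0+3\nu H^2+3\,\frac{H^{n+2}}{H_I^n},
\end{equation}
where $c_0$ and $\nu$ are neglected in the early Universe. We also neglect them in the examples. The general results of sections 5.1 and 5.2 use (\ref{class}) only between the de Sitter point and some positive final value of $H$, so they apply with these terms included.

For a polynomial law, let $m$ be the multiplicity of the de Sitter root:
\begin{equation}\label{mult}
\rho_*(H)=A\,(H_I-H)^m\,[1+O(H_I-H)],\qquad A>0 .
\end{equation}
For (\ref{power}) the function $\rho_*$ is strictly concave in $H^2$, so (\ref{mult}) holds with $m=1$ for every $n>0$. The lowest even polynomial with $c_0=\nu=0$ and $m\geq2$ is
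\begin{equation}\label{H46}
\CC(H)=6\,\frac{H^4}{H_I^2}-3\,\frac{H^6}{H_I^4},\qquad x(H)=\left(1-\frac{H^2}{H_I^2}\right)^2 .
\end{equation}

\section{Basic equations}

\subsection{From the flat solution to a local decay law}

In a flat FLRW universe the Einstein equations are $3H^2=\rho+\CC$ and $\dot H=-Ts/2$. Setting $\CC=\CC(H)$ gives
\begin{equation}\label{running}
\rho=\rho_*(H),\qquad \dot H=-\tfrac12\,T_*s_*,\qquad -\dot\CC=\tfrac12\,\CC's_*T_* .
\end{equation}
We call this the \emph{running solution}. It is unique up to a time translation and a rescaling of the scale factor $a$.

To vary the initial conditions one must know how the vacuum decays away from this solution. Let $u^\mu$ be the four-velocity of the radiation and $\theta=\nabla_\mu u^\mu$ its expansion. A dot denotes $u^\mu\nabla_\mu$, and $D_\mu$ is the gradient projected orthogonally to $u^\mu$. The field equations are
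\begin{equation}\label{EFE}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=(\rho+p)u_\mu u_\nu+(p-\CC)g_{\mu\nu}.
\end{equation}
We make three assumptions.
\begin{itemize}
\item[(a)] The decay transfers no momentum in the rest frame of the radiation: $\nabla_\mu\CC=Q\,u_\mu$.
\item[(b)] The rate is a positive differentiable function of the local state, $Q=Q(\CC,T)$.
\item[(c)] Temperature gradients are allowed: each pair $(\CC,T)$ occurs in some solution at a point where $D_\mu T\neq0$.
\end{itemize}
These assumptions determine $Q$ completely. By (a), the Bianchi identity splits into
\begin{equation}\label{bianchi}
T(\dot s+\theta s)=Q,\qquad \dot u_\mu=-D_\mu\ln T .
\end{equation}
Since $Qu_\mu$ is a gradient, $\nabla_\mu(Qu_\nu)=\nabla_\nu(Qu_\mu)$. Contracting with $u^\mu$ gives $\dot u_\nu=-D_\nu\ln Q$, and hence $D_\mu(Q/T)=0$. As $D_\mu\CC=0$, assumption (b) turns this into
\[
\frac{\partial}{\partial T}\left(\frac QT\right)D_\mu T=0 .
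\]
By (c), $Q/T$ is a function of $\CC$ alone. That function is fixed by requiring that (\ref{running}) be a solution.

It is convenient to label the vacuum state by the scalar $h\in(0,H_I)$ defined by $\CC=\CC(h)$. The result is $Q=\frac12\CC'(h)s_*(h)T$. In other words, \emph{the only decay law that satisfies (a)--(c) and contains the running solution is}
\begin{equation}\label{local}
\nabla_\mu h=\tfrac12\,s_*(h)\,T\,u_\mu,\qquad \nabla_\mu(su^\mu)=\tfrac12\,\CC'(h)\,s_*(h).
\end{equation}
The local second law holds because $\CC'>0$. On the running solution $h=H$.

Conversely, (\ref{local}) is a consistent theory. Define $\phi$ by $d\phi=-2\,dh/s_*(h)$, so that $\nabla_\mu\phi=-Tu_\mu$. Equations (\ref{EFE}) and (\ref{local}) then follow from the matter Lagrangian $p(T)-\CC(\phi)$ with $T=(-\nabla_\mu\phi\nabla^\mu\phi)^{1/2}$. This is a scalar theory with sound speed $1/\sqrt3$ \cite{GM}. On an initial surface of constant $\phi$ the temperature is the normal derivative of $\phi$ and need not be uniform, so (c) holds. For the $H^4$ law this is the Lagrangian proposed in \cite{ASL}; the argument above shows that their choice is forced by (a)--(c).

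\subsection{Evolution along a flow line}

Take any smooth solution with $T>0$, and follow a fluid element of proper volume $v$, so that $\dot v=\theta v$. Equation (\ref{local}) gives
\begin{equation}\label{flow}
\dot h=-\tfrac12s_*T,\qquad \dot s+\theta s=\tfrac12\CC's_*,\qquad \dot\rho+\dot\CC=-\theta Ts .
\end{equation}
The label $h$ decreases strictly and can be used as a clock. From now on a prime means $d/dh$, and starred quantities are evaluated at $h$. The element starts at $h_i<H_I$ with an arbitrary temperature $T_i>0$, and we follow it down to $h_f<h_i$. By the first equation, the integral of $T$ over proper time between two values of $h$ is the same on all flow lines:
\begin{equation}\label{ell}
\int T\,dt=\ell(h_1,h_2)\equiv\int_{h_1}^{h_2}\frac{2\,dh}{s_*(h)} .
\end{equation}

Define $K>0$ and the local density parameter $\Omega$ by
\begin{equation}
3K^2=\rho+\CC,\qquad \Omega=\frac{9K^2}{\theta^2}.
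\end{equation}
For $\theta>0$, the first and third equations of (\ref{flow}) combine into
\begin{equation}\label{master}
K'=\Omega^{-1/2}\left(\frac{\rho}{\rho_*}\right)^{3/4}.
\end{equation}
This equation is exact, and the geometry enters it only through $\Omega$. The flow is orthogonal to the surfaces of constant $h$. If ${}^{(3)}\!R$ is their scalar curvature and $\sigma^2=\frac12\sigma_{\mu\nu}\sigma^{\mu\nu}$ is the shear scalar, the Hamiltonian constraint reads
\begin{equation}\label{constraint}
\frac{\theta^2}{3}=\rho+\CC+\sigma^2-\frac{{}^{(3)}\!R}{2}.
\end{equation}

\subsection{Which universes complete the decay?}

Some hypothesis is needed to exclude regions that recollapse. Ours is that the flow line reaches $h_f$, with
\begin{equation}\label{hyp}
\theta>0\quad\text{and}\quad\Omega\leq\Om\qquad\text{for }h_f\leq h\leq h_i,
\end{equation}
where $\Om\geq1$ is a constant. By (\ref{constraint}), $\Omega\leq1$ is equivalent to ${}^{(3)}\!R\leq2\sigma^2$. Any amount of shear and of negative curvature is thus allowed, and $\Om>1$ admits positive curvature even where there is no shear.

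In homogeneous universes (\ref{hyp}) follows from the initial data, as we show in the appendix. It holds with $\Om=1$, for every $h_f>0$, in all initially expanding solutions of Bianchi types I--VIII, which include the flat and open FLRW models. For type IX, which includes the closed FLRW model, it holds with a given $\Om>1$ if the solution is initially expanding and
\begin{equation}\label{IX}
a_i^2\geq\frac{3\,\Om}{(\Om-1)\,\CC(h_f)} .
\end{equation}
Here $a_i$ is the radius of the round three-sphere with the same initial volume. In an inhomogeneous spacetime, (\ref{hyp}) remains a condition on the flow line considered.

\section{The temperature of the radiation}

Three consequences of (\ref{master}) will be needed.

The first is a comparison with flat universes. Let $\Omega\leq1$, and let $\bar K(h)$ be the flat FLRW solution with the same $h_i$ and $T_i$. The function $F(h,K)=[(3K^2-\CC)/\rho_*]^{3/4}$ increases with $K$, and we have $K'\geq F(h,K)$ and $\bar K'=F(h,\bar K)$. If $K-\bar K$ were positive at some $h<h_i$, it would keep growing with $h$ and could not vanish at $h_i$. Therefore
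\begin{equation}\label{compare}
T(h)\leq\bar T(h)\qquad\text{for }h\leq h_i .
\end{equation}
The same argument shows that two flat solutions keep their order. In particular, a flat solution that starts with $\rho\geq\rho_*$ keeps $\rho\geq\rho_*$.

The second is that the running solution attracts all expanding flat solutions, for which $K=H$. With $y=H/h$ one has
\[
\frac{\rho}{\rho_*}-y^2=(y^2-1)\,\frac{1-x}{x},
\]
so $H'-y^{3/2}$ has the sign of $y-1$. The quantity $Z=h^{-1/2}-H^{-1/2}$ has that sign too, and $Z'=\frac12H^{-3/2}(H'-y^{3/2})$. Hence $|Z|$ does not increase with time, and
\begin{equation}\label{attractor}
\left|1-\sqrt{h/H}\right|\leq|Z_i|\,\sqrt h\longrightarrow0\qquad\text{as }h\to0 .
\end{equation}
The relation $\CC=\CC(H)$ is thus recovered dynamically from any initial temperature. This is a global form of the usual inflationary attractor property \cite{SB}.

The third describes how an excess of radiation is removed under the general hypothesis (\ref{hyp}). If $\Om>1$ we restrict attention to the stage in which the running solution heats up:
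\begin{equation}\label{heat}
\text{either }\Om=1,\quad\text{or }\rho_*'\leq0\text{ on }[h_f,h_i].
\end{equation}
Put
\begin{equation}
\tilde\rho=\Om^{2/3}\rho_*,\qquad 3\tilde K^2=\CC+\tilde\rho=3h^2+(\Om^{2/3}-1)\rho_*,\qquad \delta=K-\tilde K .
\end{equation}
Then $\tilde K\geq h$. Moreover (\ref{heat}) gives $\tilde K\tilde K'\leq h$, so $\tilde K'\leq1$. From (\ref{master}) we obtain
\begin{equation}\label{delta}
\delta'\geq\left(\frac{\rho}{\tilde\rho}\right)^{3/4}-1,\qquad \rho-\tilde\rho=3\delta\,(2\tilde K+\delta).
\end{equation}
In particular $\delta'>0$ wherever $\delta>0$. The set of values of $h$ at which $\rho>\tilde\rho$ is therefore either empty or a single interval $J$ with upper end $h_i$, and $\delta$ is strictly monotonic on $J$.

\section{The radiation entropy}

The entropy of the element is $S=sv$. By (\ref{flow}), $T\dot S=-v\dot\CC$. Hence $S$ increases, and in any geometry the gain is
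\begin{equation}\label{gain}
\ln\G=\ln\frac{S(h_f)}{S(h_i)}=\frac34\int_{h_f}^{h_i}\frac{\CC'}{\rho}\,dh .
\end{equation}
On the running solution it becomes a function of the law alone:
\begin{equation}\label{gainstar}
\ln\G_*(h_f,h_i)=\frac34\int_{h_f}^{h_i}\frac{\CC'(h)\,dh}{3h^2-\CC(h)} .
\end{equation}
For the $H^{n+2}$ law, $x=1-(h/H_I)^n$ and
\begin{equation}\label{gainn}
\G_*(0,h_i)=x(h_i)^{-3(n+2)/4n},
\end{equation}
which is equivalent to the entropy function of \cite{LBS16}.

The two qualitative features found there are general. Since $\CC'(H_I)\geq6H_I$ and $\rho_*=O(H_I-h)$, the integral (\ref{gainstar}) diverges as $h_i\to H_I$. The entropy of the running solution therefore always starts from zero. If $\CC'=O(h^{1+n})$ at small $h$ for some $n>0$, then (\ref{attractor}) gives $\rho/3h^2\to1$, and (\ref{gain}) converges as $h_f\to0$. The entropy then saturates on every expanding flat solution.

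Equations (\ref{compare}) and (\ref{gain}) also show that \emph{among all expanding flow lines with $\Omega\leq1$ and given $(h_i,T_i)$, those of the flat FLRW universe have the smallest gain}. Shear and negative curvature can only help. What reduces the gain is a high initial temperature, because $\rho$ appears in the denominator of (\ref{gain}).

\subsection{A lower bound valid for all initial temperatures}

Assume (\ref{hyp}) and (\ref{heat}). Outside the interval $J$ we have $\rho\leq\tilde\rho$, so (\ref{gain}) gives
\begin{equation}\label{loss}
\ln\G\geq\Om^{-2/3}\ln\G_*-L,\qquad L=\frac34\int_J\frac{\CC'}{\tilde\rho}\left(1-\frac1w\right)dh,
\end{equation}
where $w=\rho/\tilde\rho>1$ on $J$. We bound $L$ by turning it into an integral over $\delta$.

The convexity of $t^{4/3}$ gives $1-t^{4/3}\leq\frac43(1-t)$. Taking $t=w^{-3/4}$ and using (\ref{delta}), we find
\[
\frac34\left(1-\frac1w\right)\leq w^{-3/4}\left(w^{3/4}-1\right)\leq w^{-3/4}\,\delta',
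\]
and therefore
\begin{equation}\label{loss2}
L\leq\int_J\CC'\,\tilde\rho^{-1/4}\rho^{-3/4}\,\delta'\,dh .
\end{equation}
Next, the second relation in (\ref{delta}) and $\tilde K\geq h$ imply that, on $J$,
\[
\rho\geq3\delta(2h+\delta)\geq3\,\frac{h}{h_i}\,\delta\,(2h_i+\delta).
\]
Insert this in (\ref{loss2}), together with $\CC'=6h\gamma$ and $\tilde\rho=3\Om^{2/3}h^2x$. In terms of
\begin{equation}\label{mu}
\mu=\max_{h_f\leq h\leq h_i}\ \gamma(h)\left[\frac{h_i}{h\,x(h)}\right]^{1/4},
\end{equation}
and because $\delta$ is positive and monotonic on $J$, the result is
\begin{equation}\label{loss3}
L\leq2\,\Om^{-1/6}\mu\,\sqrt{h_i}\int_0^\infty\frac{d\delta}{[\delta(2h_i+\delta)]^{3/4}} .
\end{equation}
The initial temperature fixes only the upper limit of this integral. Since the integral converges, we have sent that limit to infinity. The substitution $\delta=2h_it$ gives the value $(2h_i)^{-1/2}B(\frac14,\frac12)$, where $B$ is Euler's beta function.

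We have thus proved that \emph{for every law (\ref{class}), every initial temperature, and every flow line satisfying (\ref{hyp}) and (\ref{heat}),}
\begin{equation}\label{main}
\boxed{\ \ln\G\ \geq\ \mathcal B\equiv\Om^{-2/3}\,\ln\G_*(h_f,h_i)-C\,\Om^{-1/6}\,\mu\ }
\end{equation}
\emph{where} $C=\sqrt2\,B(\frac14,\frac12)=\Gamma(1/4)^2/\sqrt\pi<7.42$.

A large gain would be of little use if the element started with almost no entropy, so we also bound $S(h_f)$ in terms of the initial volume $v_i$. Suppose that $\rho_*'\leq0$ on $[h_f,h_i]$, and that this interval contains the point $h_1$ at which $\CC(h_i)-\CC(h_1)=\rho_*(h_i)$. Since $\theta>0$, we have $v\geq v_i$ and $\rho\leq\rho_i+\CC(h_i)-\CC$. Regarding $s$ and $T$ as functions of $\rho$ and integrating $T\,dS=-v\,d\CC$, we get
\[
S(h_1)\geq v_i\left[s(\rho_i)+\int_0^{\rho_*(h_i)}\frac{d\lambda}{T(\rho_i+\lambda)}\right]=v_i\,s\big(\rho_i+\rho_*(h_i)\big)\geq v_i\,s_*(h_i).
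\]
Now apply (\ref{main}) from $h_1$ onwards. Replacing $h_i$ by $h_1$ does not increase $\mu$. It lowers $\ln\G_*$ by at most $3/4$, because $\rho_*\geq\rho_*(h_i)$ on $[h_1,h_i]$. Hence, however hot or cold the initial state,
\begin{equation}\label{volume}
S(h_f)\geq v_i\,s_*(h_i)\,e^{\mathcal B-3/4}.
\end{equation}

\subsection{When is a large entropy guaranteed?}

Fix $h_f$ and $\Om$, and let $\G_{\min}(h_i)$ be the infimum of the gain over all solutions, initial temperatures and flow lines satisfying (\ref{hyp}). We ask for which laws $\G_{\min}\to\infty$ as $h_i\to H_I$. Condition (\ref{heat}) is not needed here. The answer depends on whether the quantity $\ell(h_f,H_I)$ of Eq.~(\ref{ell}) is finite.

Suppose first that it is infinite. Let $\tau=T_i(v_i/v)^{1/3}$ be the temperature that adiabatic cooling would give. Then $S/S_i=(T/\tau)^3$, so $\tau\leq T\leq\G^{1/3}\tau$. Also $\theta=-3\dot\tau/\tau$, and (\ref{hyp}) gives $\theta^2\geq3[\rho(\tau)+\CC(h_f)]/\Om$. It follows that
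\[
\ell(h_f,h_i)=\int T\,dt\leq\G^{1/3}\int\frac{3\,|d\tau|}{\theta}\leq\G^{1/3}\,\Om^{1/2}\,\ell_0,\qquad
\ell_0\equiv\int_0^\infty\frac{\sqrt3\,d\tau}{\sqrt{\rho(\tau)+\CC(h_f)}} .
\]
The constant $\ell_0$ is finite because $\rho(\tau)\propto\tau^4$ and $\CC(h_f)>0$. Therefore
\begin{equation}
\G_{\min}(h_i)\geq\Om^{-3/2}\left[\frac{\ell(h_f,h_i)}{\ell_0}\right]^3\longrightarrow\infty .
\end{equation}

Suppose next that $\ell(h_f,H_I)$ is finite. Fix any $T_i>0$ and consider the flat FLRW solution. Its Hubble rate never exceeds $K_0=[(\rho_i+\CC_I)/3]^{1/2}$, so (\ref{flow}) gives $\dot T\geq-K_0T$. Integrating with the help of (\ref{ell}),
\[
T(h)\geq T_i-K_0\,\ell(h,H_I).
\]
Choose $h_2\in(h_f,H_I)$, independent of $h_i$, such that $\ell(h_2,H_I)\leq T_i/2K_0$. Take $h_i\geq h_2$ close enough to $H_I$ that $\rho_*(h_i)\leq\rho_i$. Then $\rho\geq\rho_i/16$ on $[h_2,h_i]$, and $\rho\geq\rho_*$ throughout by section 4. Equation (\ref{gain}) yields
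\begin{equation}\label{upper}
\G\leq\exp\left[\frac{12\,(\CC_I-\CC(h_2))}{\rho_i}\right]\G_*(h_f,h_2),
\end{equation}
which does not depend on $h_i$.

Since $s_*\propto\rho_*^{3/4}$, the two cases together give
\begin{equation}\label{criterion}
\boxed{\ \lim_{h_i\to H_I}\G_{\min}(h_i)=\infty\quad\Longleftrightarrow\quad\int^{H_I}\frac{dH}{[3H^2-\CC(H)]^{3/4}}=\infty\ }
\end{equation}
When the integral converges, the gain of the flat universe stays bounded as $h_i\to H_I$ at \emph{each} fixed nonzero initial temperature.

By (\ref{mult}), a polynomial law meets the criterion exactly when $m\geq2$, and no law of the form (\ref{power}) meets it. For $m\geq2$ we can also find the rate of divergence. Put $\epsilon=H_I-h_i$. Then $\CC'(H_I)=6H_I$, so $\ln\G_*\sim9H_I\epsilon^{1-m}/[2A(m-1)]$, whereas $\mu=O(\epsilon^{-m/4})$. The latter is of lower order because $m-1>m/4$. On the other hand $\G_{\min}\leq\G_*$, since the running solution satisfies (\ref{hyp}). For $\Om=1$, Eq.~(\ref{main}) therefore gives
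\begin{equation}\label{sharp}
\ln\G_{\min}(h_i)\sim\frac{9H_I}{2A(m-1)}\,(H_I-h_i)^{1-m}\qquad\text{as }h_i\to H_I .
\end{equation}
The leading term of (\ref{main}) cannot be improved in this case. To leading order in the exponent, the least favourable initial state has the same gain as the running solution.

\subsection{The $H^4$ and $H^4$--$H^6$ laws compared}

Let $T_\CC$ be the temperature at which $\rho=\CC_I$. For $\CC=3H^4/H_I^2$ the integral (\ref{ell}) is elementary:
\[
\ell(h,H_I)=\frac{T_\CC}{H_I}\left(\frac{x}{1-x}\right)^{1/4},\qquad x=1-\frac{h^2}{H_I^2}.
\]
Take a flat universe with $\rho_i=\CC_I$, so that $T_i=T_\CC$ and $K_0=\sqrt2H_I$. We may choose $x(h_2)=1/65$. Then $\CC(h_2)=(64/65)^2\CC_I<0.97\,\CC_I$ and $\CC_I-\CC(h_2)<\CC_I/32$. Equations (\ref{upper}) and (\ref{gainn}) bound the gain over the whole decay by
\begin{equation}\label{H4}
\G\leq e^{3/8}\,65^{3/2}<800\qquad\text{for all }\CC(h_i)\geq0.97\,\CC_I .
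\end{equation}

Now consider the law (\ref{H46}), and put $z=1-h^2/H_I^2$. Then
\begin{equation}
\CC=\CC_I(1-z)(1-z^2),\quad \rho_*=\CC_I(1-z)z^2,\quad x=z^2,\quad \gamma=(1-z)(1+3z),
\end{equation}
so (\ref{class}) holds. The running solution obeys $dz/d\ln a=4z^2(1-z)$ and is given by
\begin{equation}\label{exact}
a^4\propto\frac{z\,e^{-1/z}}{1-z},\qquad T=T_\CC\,[z^2(1-z)]^{1/4},\qquad S\propto z^{9/4}e^{-3/(4z)} .
\end{equation}
It leaves de Sitter space at $z=0$ and reaches its highest temperature at $z=2/3$. It stops accelerating at $z=1/\sqrt2$, and it enters the standard radiation era as $z\to1$.

The two laws differ already on their running solutions, where assumptions (a)--(c) play no role. By (\ref{gainn}), a gain of $10^{88}$ with the $H^4$ law requires an initial radiation fraction $x<10^{-58}$. By (\ref{exact}), $x\leq10^{-5}$ is enough with the law (\ref{H46}).

For general initial data we take $h_f$ at $z=2/3$, where $\CC=5\CC_I/27$. Then $\rho_*'\leq0$ on $[h_f,H_I]$, and the later evolution can only add entropy. For $z_i\leq1/9$,
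\begin{equation}\label{H46bound}
\ln\G_*=\frac{3}{4z_i}-\frac98+\frac94\ln\frac{2}{3z_i},\qquad \mu\leq\frac{1+3z_i}{\sqrt{z_i}} .
\end{equation}
To check the second relation, note that $h_i/h\leq(1-z)^{-1/2}$, so the function in (\ref{mu}) is at most $(1+3z)/\sqrt z$. This expression decreases up to $z=1/3$ and then increases, and it equals 4 both at $z=1/9$ and at $z=1$.

For $z_i=1/500$, Eq.~(\ref{H46bound}) gives $\ln\G_*>386.94$ and $\mu<22.495$, so $\mathcal B>220$ when $\Om=1$. For $z_i=1/1000$ it gives $\ln\G_*>763.5$ and $\mu<31.72$, so $\mathcal B>271$ when $\Om=2$. The prefactor in (\ref{volume}) is
\[
e^{-3/4}s_*(h_i)=e^{-3/4}\,\frac43\left(\frac{\pi^2g}{30}\right)^{1/4}\left[3(1-z_i)z_i^2\right]^{3/4}H_I^{3/2}.
\]
For $g\geq106.75$, the Standard Model value, it exceeds $3.1\times10^{-4}H_I^{3/2}$ in the first case and $10^{-4}H_I^{3/2}$ in the second.

An element that starts at a smaller $z$ passes through these values with a larger entropy and a larger volume. Since the bounds hold at any temperature, they can be applied from that moment on. We conclude that, \emph{for the law (\ref{H46}), any initial temperature, and any flow line satisfying (\ref{hyp}),}
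\begin{align}
\CC(h_i)\geq0.998\,\CC_I,\ \ \Om=1&\quad\Longrightarrow\quad\G>10^{95},\quad\ S(h_f)>10^{92}\,v_iH_I^{3/2},\label{num1}\\
\CC(h_i)\geq0.999\,\CC_I,\ \ \Om=2&\quad\Longrightarrow\quad\G>10^{117},\quad S(h_f)>10^{113}\,v_iH_I^{3/2}.\label{num2}
\end{align}

The first line covers all initially expanding universes of Bianchi types I--VIII. In particular it covers the flat state with $\rho_i=\CC_I$, for which the $H^4$ law gains less than 800. By (\ref{IX}), the second line covers all initially expanding type IX universes with $a_i\geq3.3\,H_I^{-1}$.

Finally, we sum (\ref{num1}) or (\ref{num2}) over the flow lines of a region of initial volume $H_I^{-3}$ in which the hypotheses hold. Its final entropy exceeds $10^{92}H_I^{-3/2}$. This is larger than $S_0$ for every $H_I$ up to the Planck scale. It remains so for the Gibbons-Hawking choice of \cite{LBS16}, $H_I\simeq11.5$ in our units, which sets the ratio of late to early vacuum densities obtained there. No present-day quantity has been used in deriving the bound.

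\section{Discussion and Conclusions}

We have asked whether a running vacuum generates a large entropy regardless of the initial state. The question requires a local decay law, and assumptions (a)--(c) select exactly one for each $\CC(H)$. The familiar running solution is an attractor of this theory in the flat case, and its entropy has the rise and saturation found in \cite{LBS16}.

The answer is given by (\ref{main}) and (\ref{criterion}). A vacuum that starts close enough to its de Sitter value guarantees any prescribed gain, for all initial temperatures, precisely when the integral in (\ref{criterion}) diverges. The $H^{n+2}$ laws do not have this property: in a flat universe, any fixed amount of initial radiation limits their gain. Adding one more even power, as in (\ref{H46}), is enough to obtain it. Away from the de Sitter scale the $H^6$ term is negligible, so the low-energy form of the running vacuum is retained.

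The relation between the coefficients in (\ref{H46}) is an input, and we have not derived it from quantum field theory. It need not be exact if only a finite gain is wanted. Indeed, at fixed $h_f$ and $h_i$ the bound $\mathcal B$ is continuous in the coefficients, so for $\Om=1$ the gain between these values exceeds $10^{95}$ for an open set of polynomial laws. The set obtained in this way is narrow, since the change in $x(H)$ has to be small compared with $z_i^2=4\times10^{-6}$.

Some other limits should be kept in mind. What we obtain is a lower bound on the entropy, which is what the entropy problem requires; the particular value $S_0$ also depends on the present size of the Hubble radius. In inhomogeneous spacetimes we assume smoothness and condition (\ref{hyp}) along the flow lines, and do not deduce them from the initial data. The radiation is an equilibrium perfect fluid, and laws that depend on $\dot H$ are not covered. Lastly, we have not computed the primordial spectrum. On the solution (\ref{exact}), $-\dot H/H^2\simeq1/(8N^2)$ at $N\gg1$ e-folds before the end of inflation, which is the scaling of a known class of plateau models \cite{Mukhanov}. A comparison with observations would require the thermal fluctuations of the radiation to be included.

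\appendix

\section{Homogeneous universes: expansion and completion of the decay}

Here we prove the statements of section 3.3, following the method of \cite{Wald}. Let $h$ and $T$ be constant on the homogeneous slices, and let $\theta_i>0$. By (\ref{local}), $u^\mu$ is normal to the slices. We use two geometric facts from \cite{Wald}. In types I--VIII, ${}^{(3)}\!R\leq0$. In type IX, the largest value of ${}^{(3)}\!R$ at fixed volume is that of the round sphere, so ${}^{(3)}\!R\leq6/a^2$, where $a$ is the radius of that sphere.

Consider the evolution while $h\geq h_f$. In types I--VIII, Eq.~(\ref{constraint}) gives $\theta^2/3\geq\rho+\CC\geq\CC(h_f)$. Hence $\theta$ stays positive and $\Omega\leq1$. In type IX we have $a\geq a_i$ as long as $\theta>0$, and then (\ref{constraint}) and (\ref{IX}) give
\begin{equation}
\frac1\Omega\geq1-\frac{3}{a_i^2\,\CC(h_f)}\geq\frac1{\Om}.
\end{equation}
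Thus $\theta^2\geq3\CC(h_f)/\Om$, and again $\theta$ cannot reach zero.

It remains to show that $h_f$ is reached. The Raychaudhuri equation,
\begin{equation}
\dot\theta=-\frac{\theta^2}{3}-2\sigma^2-\rho+\CC\leq-\frac{\theta^2}{3}+\CC_I,
\end{equation}
shows that $\theta\leq\theta_{\max}\equiv\max(\theta_i,3H_I)$. Since ${}^{(3)}\!R$ is bounded above, (\ref{constraint}) then bounds $\sigma^2$. The extrinsic curvature is therefore bounded, and the spatial metric stays finite and nondegenerate on finite time intervals.

The radiation density is bounded above because $\rho+\CC$ decreases. Let $f_{\min}>0$ be the minimum of $\frac12\CC's_*$ on $[h_f,h_i]$. The second equation in (\ref{flow}) gives $s\geq\min(s_i,f_{\min}/\theta_{\max})$, so $T$ is also bounded away from zero. The ordinary differential equations of the model can thus be continued as long as $h>h_f$. Finally, $\dot h=-\frac12s_*T$ is bounded above by a negative constant, so $h$ reaches $h_f$ in a finite time.

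\end{document}
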